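\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\BD}{\mathbf D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfB}{\mathsf B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Density of states of classical waves]{Continuity of the integrated density of states for classical waves in ergodic media}
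\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For acoustic, elastic and Maxwell operators with arbitrary uniformly elliptic measurable ergodic coefficients, we prove that the integrated density of states is continuous for all but countably many values of the contrast. The squares of all its jumps, over all contrasts, are locally summable, and it is log-H\"older continuous for contrasts outside a set of zero capacity.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{H}
H=B^{1/2}\,\BD^*A\,\BD\,B^{1/2}
\end{equation}
be a classical wave operator in $\R^d$, $d\geqslant2$ (cf.\ \cite{KK}). Here $\BD$ is a first order system with constant coefficients, and $A$, $B$ are bounded, uniformly positive, ergodic matrix fields which describe the medium. The choice $\BD=-i\nabla$ gives acoustic and Laplace--Beltrami operators, and the symmetrised gradient gives linear elasticity. For $\BD=\curl$ one obtains the Maxwell operator, with $A$ and $B$ the inverse permeability and permittivity. The \emph{integrated density of states} (IDS) $N(\omega)$ is the number of eigenfrequencies in $(0,\omega]$ per unit volume. In a homogeneous medium it equals $c\,\omega^d$.

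We are interested in whether $N$ is continuous when nothing but ergodicity is assumed. For Schr\"odinger operators on $\Z^d$ the IDS is log-H\"older continuous by a theorem of Craig and Simon \cite{CS}. For Schr\"odinger operators in $\R^d$ the question appears in Simon's list \cite{Si}, and Bourgain and Klein \cite{BK} answered it for bounded potentials and $d\leqslant3$ by means of quantitative unique continuation. For the operators \eqref{H} there are Wegner estimates \cite{FK,CHK}, but they need random variables with a regular distribution to be built into the coefficients.

General media present a real obstruction. Unique continuation fails, and Filonov \cite{Fi} constructed an acoustic operator with a compactly supported eigenfunction, so $N$ can jump. In a periodic medium a jump is a flat band. The absence of flat bands is a long-standing problem \cite[Conjecture 6.13]{Ku}, and it is known under additional assumptions such as smoothness together with isotropy \cite{Mo} or with a reflection symmetry \cite{Fr}. What can be asked in full generality is whether discontinuity is exceptional.

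The closest result known to us is due to Fu and Huang \cite{FH}. They proved that a scalar periodic operator with coefficient matrix $A+t\mathbf I$ has flat bands for at most countably many $t$, and deduced that generic periodic tensors have none. Their proof compares individual analytic eigenvalue branches at two quasimomenta. Such branches do not exist without periodicity.

We answer the question for all ergodic media and for systems. Let $(A_t,B_t)$ be an analytic family of media, one of which is homogeneous. The basic example is a two-phase composite of arbitrary geometry, with $t$ the contrast between the phases. We show that on every compact interval $I$ of parameters
\begin{equation}\label{intro1}
\sum_{t\in I}\ \sum_{0<\omega<\Omega}\big(N_t(\omega)-N_t(\omega-0)\big)^2\leqslant C\,\Omega^{2d},
\end{equation}
where $C$ does not depend on the geometry or on $\Omega$. In particular, $N_t$ is continuous for all but countably many $t$. Moreover, for $t$ outside a set of zero logarithmic capacity,
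\begin{equation}\label{intro2}
N_t(\omega+\varepsilon)-N_t(\omega)=o\big(|\log\varepsilon|^{-1/2}\big),\qquad\varepsilon\to0,
\end{equation}
uniformly for bounded $\omega$. The first exceptional set can be dense and the second can be uncountable. We do not know whether the exponent $1/2$ is optimal.

Both statements follow from a bound on the logarithmic energy of the measure $dN_t$. In finite volume this energy is, up to sign, the logarithm of a discriminant. Subharmonicity was applied to the IDS in \cite{CS}, and resultants were used to separate eigenvalues by Goldstein and Schlag \cite{GS}. The countability statement is also reminiscent of Siu's theorem on Lelong numbers \cite{Siu}, which we do not use. In our situation the full discriminant diverges at high frequencies, and a cut-off in frequency destroys its subharmonicity in $t$. We get round this by a two-sided estimate for Green functions on the Riemann surface of the eigenvalues, with constants independent of the number of sheets.

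\section{Preliminaries}

Let $D(\xi)=\sum_k\xi_kD_k$, where the $D_k$ are $m'\times m$ matrices. We assume that $D(\xi)$ has the same rank $r\geqslant1$ for all $\xi\in\R^d\setminus\{0\}$. This holds in all the examples above. The operator $\BD:=D(-i\nabla)$ is taken on its maximal domain in $L_2$.

Fix a probability space with an ergodic measure preserving action $\{T_n\}$ of $\Z^d$. A measurable matrix field $F(\sigma,x)$ is \emph{stationary} if $F(\sigma,x+n)=F(T_n\sigma,x)$. Essentially bounded stationary fields form a Banach space with the $L_\infty$ norm. A \emph{medium} is a pair $(A,B)$ of such fields, of sizes $m'\times m'$ and $m\times m$, which are Hermitian and uniformly positive. Periodic and almost periodic media are included. We call a medium \emph{homogeneous} if $A$ and $B$ are constant matrices.

Put $S:=A^{1/2}\BD B^{1/2}$. The operator \eqref{H} is defined as $S^*S$, and $|S|=\sqrt H$. Let $\chi_n$ be the indicator function of $n+[0,1)^d$. The density of states measure and the IDS are
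\begin{equation}\label{nu}
\nu(E):=\mathbb E\tr\big(\chi_0\,\mathbf 1_E(|S|)\,\chi_0\big),\quad E\subset(0,\infty),\qquad N(\omega):=\nu\big((0,\omega]\big).
\end{equation}
Thus the kernel of $H$, which for the Maxwell operator consists of static fields, is not counted.

Let $I\subset\R$ be a compact interval and $\varkappa>0$. A family of media $(A_t,B_t)$, $t\in I$, is called \emph{admissible} if
\begin{enumerate}
\item $A_t,B_t\geqslant\varkappa$ for $t\in I$;
\item $A_t$ and $B_t$ extend to holomorphic $L_\infty$-valued functions in the complex $\varkappa$-neighbourhood of $I$, with norms at most $\varkappa^{-1}$;
\item the medium is homogeneous for some $t_0\in I$.
\end{enumerate}
A real-analytic family of media which is homogeneous at $t_0$ is admissible, with some $\varkappa$, on each compact interval containing $t_0$.

We write $f\ll g$ or $f=O(g)$ if $|f|\leqslant Cg$, where $C$ depends only on $D$, $\varkappa$ and the length of $I$. We write $f\asymp g$ if $f\ll g\ll f$. For $\Omega>0$ define the logarithmic energy
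\begin{equation*}
\CE_\Omega(t):=\Omega^{-2d}\iint_{(0,\Omega)^2}\log\frac{\Omega}{|\omega-\omega'|}\,d\nu_t(\omega)\,d\nu_t(\omega')\in[0,\infty].
\end{equation*}
For a positive measure $\mu$ on $\R$ put
\begin{equation*}
[\mu]:=\sup_{t\in\C}\int\Big(1+\log^+\frac1{|t-s|}\Big)d\mu(s).
\end{equation*}
If $[\mu]<\infty$, then $\mu$ has no atoms.

Our main result is as follows.

\begin{thm}\label{main}
Let $(A_t,B_t)$, $t\in I$, be an admissible family.

(i) For all $\Omega>0$ and all measures $\mu$ on $I$ with $[\mu]<\infty$,
\begin{equation}\label{energy}
\int_I\CE_\Omega(t)\,d\mu(t)\ll[\mu].
\end{equation}

(ii) For all $\Omega>0$,
\begin{equation*}
\sum_{t\in I}\ \sum_{0<\omega<\Omega}\nu_t(\{\omega\})^2\ll\Omega^{2d}.
\end{equation*}
In particular, $N_t$ is continuous for all but countably many $t\in I$.

(iii) For every $t\in I$ outside a set of zero logarithmic capacity (hence of zero Hausdorff dimension), \eqref{intro2} holds uniformly for bounded $\omega$.
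\end{thm}

\begin{cor}\label{generic}
(i) For every ergodic action, the media with continuous IDS form a dense $G_\delta$ subset of the set of all media in the $L_\infty$ topology.

(ii) In an admissible family of periodic media, $H_t$ has no non-zero eigenvalues for all but countably many $t$.
\end{cor}

For example, consider the Maxwell operator whose permittivity equals $t>0$ on a measurable ergodic set and $1$ elsewhere. Whatever the set is, the IDS is continuous for all but countably many $t$. If the set is periodic, then for these $t$ the photonic crystal has no flat bands at non-zero frequencies.

The exceptional sets in Theorem~\ref{main} cannot be removed.

\begin{prop}\label{sharp}
Let $d=3$, $\BD=-i\nabla$, and let $\{t_j\}_{j\geqslant1}$ be any sequence in $[1,2]$. There is an admissible family on $[0,2]$, affine in $t$, for which all the functions $N_{t_j}$ jump at the same point $\omega_*$. If $\{t_j\}$ is dense in $[1,2]$, then any prescribed modulus of continuity fails for $N_t$ near $\omega_*$ for all $t$ in a dense $G_\delta$ subset of $[1,2]$.
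\end{prop}

We close this section with the results that we take from the literature. The first collects classical facts of potential theory, see \cite{CC} for (i), (ii) and \cite{Ra} for (iii).

\begin{prop}\label{potential}
Let $X$ be a connected Riemann surface carrying a non-constant bounded holomorphic function.

(i) $X$ has a symmetric Green function $G$. The function $G(p,\cdot)$ is harmonic off $p$. Near $p$ it differs from $\log(1/|\zeta|)$ by a bounded function, where $\zeta$ is a local coordinate centred at $p$. It does not exceed any positive superharmonic function $u$ for which $u+\log|\zeta|$ is bounded below near $p$.

(ii) A non-negative superharmonic function $u\not\equiv\infty$ on $X$ without positive harmonic minorants has the form $u(p)=\int G(p,q)\,d\tau(q)$ with a positive measure $\tau$.

(iii) Every Borel subset of $\R$ of positive capacity carries a probability measure $\mu$ with $[\mu]<\infty$. A countable union of Borel sets of zero capacity has zero capacity.
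\end{prop}

The second is needed only for Proposition~\ref{sharp}.

\begin{prop}[\cite{Fi}]\label{filonov}
There exist a bounded, uniformly positive, real symmetric matrix field $F$ on $\R^3$, a number $\lambda>0$ and a non-zero compactly supported $u\in H^1(\R^3)$ such that $-\dive(F\nabla u)=\lambda u$.
\end{prop}

\section{Separation of roots}

In this section no operators appear. Let $P(t,z)$ be a monic polynomial in $z$ of degree $n\geqslant2$, with roots $z_1(t),\dots,z_n(t)$. When all the roots are real, we put
\begin{equation}\label{Phi}
\Phi(t):=\sum_{i\neq j}e^{-z_i(t)}\,k\big(z_i(t)-z_j(t)\big),\qquad k(x):=\log|\coth x|.
\end{equation}
On the real line $k$ is positive, has a logarithmic singularity at $0$, and decays like $e^{-2|x|}$. The point of the next lemma is that its constants do not depend on $n$.

\begin{lem}\label{roots}
Suppose that the coefficients of $P$ are holomorphic near the closed unit disc, and that all the roots satisfy
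\begin{equation}\label{cone}
|\im z_j(t)|\leqslant|\im t|/6,\qquad|t|\leqslant1.
\end{equation}
Then for every measure $\mu$ on $[-1/40,1/40]$ with $[\mu]<\infty$,
\begin{equation*}
\int\Phi(s)\,d\mu(s)\leqslant6\,[\mu]\,\Phi(0).
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\Phi(0)<\infty$, so that the roots at $t=0$ are distinct. Then the set $Z$ of zeros of the discriminant of $P$ in the closed unit disc is finite, and $0\notin Z$.

Let $X$ be the normalisation of the curve $\{(t,z):|t|<1,\ P(t,z)=0\}$. It is a finite disjoint union of Riemann surfaces on which $t$ and $z$ are bounded holomorphic functions. The function $t$ is a proper $n$-sheeted map onto the disc, unramified outside the fibres over $Z$.

Let $G(p,q)$ be the Green function of $X$, set to zero for points in different components. For real $s\notin Z$ with $|s|\leqslant1/40$ define
\begin{equation*}
U_s(q):=\sum_{p:\ t(p)=s}e^{-z(p)}G(p,q).
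\end{equation*}
The weights $e^{-z(p)}$ are positive by \eqref{cone}. Proposition~\ref{potential}(i) gives
\[
G(p,\cdot)\leqslant\log\big|(1-st)/(t-s)\big|\quad\text{if }t(p)=s.
\]
Hence $U_s\to0$ as $|t|\to1$.

Write $w:=e^{-z}=h+iv$, with $h$ and $v$ real harmonic functions on $X$. By \eqref{cone},
\begin{equation}\label{hv}
h>0,\qquad|v|=h\,|\tan\im z|\leqslant h\,|\im t|/5.
\end{equation}
We claim that
\begin{equation}\label{twosided}
h\Big(\log\frac1{|t-s|}-2\Big)\leqslant U_s\leqslant h\Big(\log\frac1{|t-s|}+2\Big)\quad\text{on }X.
\end{equation}

To prove this we construct two barriers. Let $\theta\in(-\pi,\pi]$ be the argument of $t-s$, and put
\begin{equation*}
\Psi:=h\log\frac1{|t-s|}+v\theta,\qquad\beta:=|\im(tw)|.
\end{equation*}
For real $c$ with $|c|\leqslant\pi$ we have
\[
\im(tw)+cv=h\im t+(\re t+c)\,v.
\]
Since $1+\pi<5$, it follows from \eqref{hv} that this expression has the sign of $\im t$. It also follows that
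\begin{equation}\label{beta}
\pi|v|\leqslant\beta\leqslant6h/5.
\end{equation}

Away from the points where $t\in(-1,s]$, the function $\Psi=-\re\big(w\Log(t-s)\big)$ is harmonic, while $\beta$ is subharmonic everywhere. Near a point where $t\in(-1,s)$ we have
\[
\Psi=-\re\big(w\Log(s-t)\big)+\pi v\sgn\im t,
\]
because $v=0$ wherever $t$ is real. By the sign property above, near such a point
\begin{equation*}
\Psi\pm\beta=-\re\big(w\Log(s-t)\big)\pm\big|\im(tw)\pm\pi v\big|.
\end{equation*}
Therefore, outside the fibre over $s$, the function $\Psi+\beta$ is subharmonic and $\Psi-\beta$ is superharmonic.

Near a point $p$ of that fibre, $t-s$ is a local coordinate and $h$ is a smooth function with $h(p)=e^{-z(p)}$. So $U_s-\Psi$ is bounded there. For $|t|$ close to $1$,
\[
|\Psi|+\beta\leqslant(1/10+\pi/5+6/5)\,h\leqslant2h.
\]
Thus the two functions
\[
\Psi+\beta-2h-U_s\qquad\text{and}\qquad U_s-\Psi+\beta-2h
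\]
are subharmonic outside a finite set, are bounded near that set, and have non-positive upper limit as $|t|\to1$. By the maximum principle both are non-positive. Since $|v\theta|\leqslant\beta$ by \eqref{beta}, this proves \eqref{twosided}.

Next we compare $U_s$ with $U_0$. Where $|t|\leqslant e^{-3}$, the lower bound in \eqref{twosided} gives $U_0\geqslant h$. The upper bound then gives
\[
U_s\leqslant\Big(2+\log\frac1{|t-s|}\Big)U_0.
\]
Where $|t|=e^{-3}$ we have $|t-s|\geqslant e^{-3}-1/40>e^{-4}$, so $U_s\leqslant6U_0$. On the part of $X$ where $e^{-3}<|t|<1$, both $U_s$ and $U_0$ are harmonic and tend to zero as $|t|\to1$. Hence $U_s\leqslant6U_0$ there as well. Altogether,
\begin{equation}\label{harnack}
U_s\leqslant6\Big(1+\log^+\frac1{|t-s|}\Big)U_0\quad\text{on }X.
\end{equation}

It remains to represent $\Phi$ by Green potentials. For $p\in X$ with $t(p)\notin Z$ let
\[
f(p):=\prod_{z'}\tanh\big(z(p)-z'\big),
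\]
where $z'$ runs over the $n-1$ roots of $P(t(p),\cdot)$ different from $z(p)$. This function is single-valued, holomorphic and non-zero. As $|\im(z(p)-z')|\leqslant1/3<\pi/4$, we have $|f|\leqslant1$. So $f$ extends holomorphically to $X$, and $u:=-\log|f|$ is non-negative and superharmonic. For real $s\notin Z$,
\begin{equation}\label{Phiu}
\Phi(s)=\sum_{p:\ t(p)=s}e^{-z(p)}u(p).
\end{equation}

For $M>0$ the superharmonic function $u_M:=\min\{u,M\log(1/|t|)\}$ tends to zero as $|t|\to1$, so it has no positive harmonic minorant on any component. By Proposition~\ref{potential}(ii), $u_M=\int G(\cdot,q)\,d\tau_M(q)$. Consequently
\[
\sum_{p:\ t(p)=s}e^{-z(p)}u_M(p)=\int U_s\,d\tau_M,\qquad\int U_0\,d\tau_M\leqslant\Phi(0).
\]
We integrate the first identity with respect to $\mu$, noting that $\mu(Z)=0$. By \eqref{harnack} and Fubini's theorem, the result is at most $6[\mu]\Phi(0)$. As $M\to\infty$, $u_M$ increases to $u$. The lemma now follows from \eqref{Phiu} and monotone convergence.
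\end{proof}

\section{Operators on tori}

Let $\T_L:=\R^d/L\Z^d$. In this section $A$ and $B$ are Hermitian and lie between $\varkappa$ and $\varkappa^{-1}$. Given such fields on $\T_L$, we define $S$ on $\T_L$ by the same formula as before. Admissible families on $\T_L$ are also defined as before.

Let $\CH:=(\ker\BD)^\perp\subset L_2(\T_L;\C^m)$, and let $\Pi$ be the orthogonal projection onto $\CH$. Put $\sfB:=\Pi B|_\CH$ and
\begin{equation}\label{forms}
a[u]:=(A\BD u,\BD u),\qquad b[u]:=(\sfB^{-1}u,u),\qquad u\in\CH\cap H^1.
\end{equation}

\begin{lem}\label{torus}
The non-zero spectrum of $|S|$ on $\T_L$ consists of eigenvalues $\omega_1\leqslant\omega_2\leqslant\dots$, whose squares are the min-max values of $a[u]/b[u]$. We have
\begin{equation}\label{weyl}
\omega_j\asymp j^{1/d}/L.
\end{equation}
If $(A',B')$ is another pair of fields and
\begin{equation}\label{close}
e^{-\eta}A\leqslant A'\leqslant e^{\eta}A,\qquad e^{-\eta}B\leqslant B'\leqslant e^{\eta}B,
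\end{equation}
then $e^{-\eta}\omega_j\leqslant\omega_j'\leqslant e^{\eta}\omega_j$ for all $j$.
\end{lem}

\begin{proof}
Let $\widetilde S:=A^{1/2}\BD\sfB^{1/2}$, acting from $\CH$. The range of $\BD^*$ lies in $\CH$. Hence $S^*$ and $\widetilde S^*$ have the same domain, and $\|S^*v\|=\|\widetilde S^*v\|$ on it. So $SS^*=\widetilde S\widetilde S^*$, and the non-zero parts of $S^*S$ and $\widetilde S^*\widetilde S$ are unitarily equivalent. The Rayleigh quotient of $\widetilde S^*\widetilde S$ at $\sfB^{-1/2}u$ is $a[u]/b[u]$.

The space $\CH$ is spanned by the functions $e^{i\xi\cdot x}v$ with $\xi\in(2\pi/L)\Z^d\setminus\{0\}$ and $v\perp\ker D(\xi)$. Since the rank is constant, $|D(\xi)v|\asymp|\xi||v|$ for such $v$. Therefore $a[u]/b[u]\asymp\|\nabla u\|^2/\|u\|^2$. This gives the discreteness of the spectrum and \eqref{weyl}. The last statement follows from the min-max principle.
\end{proof}

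Put $\nu^L:=L^{-d}\sum_j\delta_{\omega_j}$. By \eqref{weyl},
\begin{equation}\label{mass}
\nu^L\big((0,\omega]\big)\ll\omega^d,\qquad\omega>0.
\end{equation}
A sample of a medium in $\R^d$ defines fields on $\T_L$ by restriction to $[0,L)^d$. Convergence of measures on $(0,\infty)$ will always mean convergence on continuous compactly supported functions. The next lemma is of a familiar type. We include a proof, based on finite propagation speed as in \cite{CGT}, because the coefficients are rough and $H$ need not be elliptic.

\begin{lem}\label{limit}
For every medium, almost surely $\nu^L\to\nu$ as $L\to\infty$ along the integers. The measure $\nu$ also satisfies \eqref{mass}.
\end{lem}

\begin{proof}
Consider the self-adjoint operator $M:=\left(\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right)$, in $\R^d$ or on a torus. If $\varphi$ is a bounded real Lipschitz function, then $e^{\pm\varphi}$ preserve the domain of $M$. The operator $e^{\varphi}Me^{-\varphi}-M$ has norm at most $c\|\nabla\varphi\|_\infty$, with $c\ll1$. Hence
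\[
\|e^{\varphi}e^{isM}e^{-\varphi}\|\leqslant\exp\big(c|s|\,\|\nabla\varphi\|_\infty\big).
\]
Let $Q$ be a unit cube. Take $\varphi=\gamma\min\{\dist(\cdot,Q),c|s|+1\}$ and let $\gamma\to\infty$. We find that if $u$ is supported in $Q$, then $e^{isM}u$ is supported within distance $c|s|$ of $Q$.

Functions from the domain of $M$ supported in $Q$ are dense in $L_2(Q)$. By uniqueness for the evolution equation, $e^{isM}u$ therefore depends only on the coefficients in the $(c|s|+1)$-neighbourhood of $Q$. It does not matter whether this neighbourhood is regarded as a part of $\R^d$ or of a large torus.

Let $\mathcal G$ be the set of real even Schwartz functions $g$ with $g(0)=0$ and with compactly supported Fourier transform. For $g\in\mathcal G$ we have $g(M)=g(|S|)\oplus g(|S^*|)$. By Fourier inversion, the squared Hilbert--Schmidt norm
\[
Y_n:=\big\|g(|S|)\chi_n\big\|_{\rm HS}^2
\]
depends only on the coefficients within a distance $R=R(g)$ of $n$. We may compute it on a torus of fixed size, and \eqref{weyl} shows that it is bounded by a constant depending on $g$.

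The corresponding quantities on $\T_L$ obey the same bound, and their sum is $\sum_jg(\omega_j)^2$. They coincide with $Y_n$ when $n$ is further than $R$ from the boundary of $[0,L)^d$. By the ergodic theorem, almost surely
\begin{equation}\label{g2}
\int g^2\,d\nu^L\to\mathbb E\,Y_0=\int g^2\,d\nu.
\end{equation}

Choose $g_0\in\mathcal G$ with $|g_0|\geqslant1$ on $[1/2,1]$. Applying \eqref{g2} to $g_0(\cdot/\omega)$ and using \eqref{mass}, we get $\nu([\omega/2,\omega])\ll\omega^d$. So $\nu$ satisfies \eqref{mass}. Finally, every non-negative $f\in C_c(0,\infty)$ can be approximated in the norm $\sup_{\omega>0}(1+\omega)^{d+1}|f(\omega)|$ by squares of functions from a fixed countable subset of $\mathcal G$. Together with \eqref{mass} and \eqref{g2}, this proves the lemma.
\end{proof}

\begin{cor}\label{speed}
(i) If two media satisfy \eqref{close}, then
\[
\nu'\big([e^{-\eta}\omega,e^{\eta}\omega]\big)\geqslant\nu(\{\omega\}),\qquad\omega>0.
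\]
For two members of an admissible family, with parameters $s$ and $t$, this holds with $\eta=K|t-s|$, where $K\ll1$.

(ii) For an admissible family, $\nu_t$ depends continuously on $t$. Almost surely the restrictions of the family to the tori are admissible, and $\nu_t^L\to\nu_t$ for all $t\in I$ simultaneously.
\end{cor}

\begin{proof}
By Lemma~\ref{torus}, for $0<\varepsilon<\omega$,
\[
\nu^L\big((\omega-\varepsilon,\omega+\varepsilon)\big)\leqslant{\nu'}^L\big([e^{-\eta}(\omega-\varepsilon),e^{\eta}(\omega+\varepsilon)]\big).
\]
Letting $L\to\infty$ and then $\varepsilon\to0$, we obtain the inequality in (i). In an admissible family $\partial_tA_t$ and $\partial_tB_t$ are $O(1)$ by Cauchy's estimates. This gives \eqref{close} with $\eta=K|t-s|$.

The family is determined by countably many Taylor coefficients. After fixing their representatives, almost every sample is holomorphic in $t$ with values in $L_\infty(\R^d)$ and satisfies the same bounds. If $f\in C_c^1(0,\infty)$, then by Lemma~\ref{torus} the functions $t\mapsto\int f\,d\nu^L_t$ are Lipschitz, uniformly in $L$ and in the sample. Applying Lemma~\ref{limit} at two given values of $t$, we see that $\int f\,d\nu_t$ is Lipschitz too. Hence convergence for all rational $t$, which holds almost surely, implies convergence for all $t$.
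\end{proof}

We now replace the operator by a polynomial to which Lemma~\ref{roots} applies. At $t_0$ the eigenvalues are multiple, so we also have to split them slightly.

\begin{lem}\label{model}
There is $\varrho\asymp1$ with the following property. Let an admissible family on $\T_L$ be given, with $L$ sufficiently large. Then there is a monic polynomial $P(t,z)$ of degree $n\geqslant L^{d+1}$, with coefficients holomorphic in the $2\varrho$-neighbourhood of $I$, such that:

(i) its roots satisfy $|\im z|\leqslant|\im t|/(6\varrho)$;

(ii) for $t\in I$ its roots are $4d\log(1+\widetilde\omega_j(t))$, $j=1,\dots,n$, where
\[
\widetilde\omega_j(t)=\big(1+O(L^{-1})\big)\,\omega_j(t)\ \text{ for }j\leqslant L^{d+1},\qquad\widetilde\omega_j(t)\gg L^{1/d}\ \text{ for }j>L^{d+1};
\]

(iii) the function \eqref{Phi} satisfies $\Phi(t_0)\ll L^{2d}$.
\end{lem}

\begin{proof}
By Cauchy's estimates there is $\varkappa'\asymp1$ such that, in the $\varkappa'$-neighbourhood of $I$, the operators $A_t$ and $\sfB_t^{-1}$ are holomorphic and have derivatives $O(1)$. For real $t$ they are self-adjoint and uniformly positive. After decreasing $\varkappa'$, the forms \eqref{forms} do not vanish for $u\ne0$ and satisfy
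\begin{equation}\label{sector}
|\arg a_t[u]|\leqslant K_1|\im t|,\qquad|\arg b_t[u]|\leqslant K_1|\im t|
\end{equation}
in this neighbourhood, with $K_1\asymp1$. Put $\varrho:=\min\{\varkappa'/2,\,1/(24dK_1)\}$.

Let $e_1,e_2,\dots$ be the eigenfunctions of the quotient $a_{t_0}/b_{t_0}$, orthonormal with respect to $b_{t_0}$. Let $\sfa(t)$ and $\sfb(t)$ be the matrices of $a_t$ and $b_t$ on the span of $e_1,\dots,e_n$. Then
\[
\sfa(t_0)=\diag\big(\omega_j(t_0)^2\big),\qquad\sfb(t_0)=\mathbf I.
\]
The forms $a_t$, $t\in I$, are equivalent, so the span of all the $e_j$ is a core for each of them. Hence the $j$-th min-max value of $\sfa(t)/\sfb(t)$ decreases to $\omega_j(t)^2$ as $n\to\infty$. By Dini's theorem the convergence is uniform on $I$. Fix $n\geqslant L^{d+1}$ so large that the relative error is at most $1/L$ for all $j\leqslant L^{d+1}$ and $t\in I$.

Let $Y=\diag(y_1,\dots,y_n)$, with numbers $y_j\in[1,1+1/L]$ to be chosen below. Let $\lambda_j(t)$ be the eigenvalues of $\sfb(t)^{-1}Y\sfa(t)Y$. Each of them equals
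\[
\big(\sfa(t)Yc,Yc\big)\big/\big(\sfb(t)c,c\big)
\]
for an eigenvector $c$. By \eqref{sector}, $\lambda_j(t)\neq0$ and $|\arg\lambda_j(t)|\leqslant2K_1|\im t|<\pi/2$. Using principal branches, put
\[
\widetilde\omega_j(t):=\sqrt{\lambda_j(t)},\qquad z_j(t):=4d\log\big(1+\widetilde\omega_j(t)\big),\qquad P(t,z):=\prod_j\big(z-z_j(t)\big).
\]
The power sums of the $z_j(t)$ are traces of holomorphic functions of a holomorphic matrix. So the coefficients of $P$ are holomorphic. Moreover,
\[
|\im z_j|\leqslant4d\,|\arg\widetilde\omega_j|\leqslant4dK_1|\im t|,
\]
which gives (i).

For $t\in I$ let $\|c\|_t^2:=(\sfa(t)c,c)$. These norms are uniformly equivalent, and $\sfa(t_0)$ is diagonal. Therefore
\[
\|Yc-c\|_t\ll\|Yc-c\|_{t_0}\leqslant L^{-1}\|c\|_{t_0}\ll L^{-1}\|c\|_t.
\]
Thus inserting $Y$ changes every min-max value by a factor $1+O(L^{-1})$. With the $\widetilde\omega_j(t)$ in increasing order, (ii) follows from the choice of $n$ and \eqref{weyl}.

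It remains to choose $Y$. Write $\omega_j=\omega_j(t_0)$. These are the numbers $\omega^{(l)}(\xi)$, where $l=1,\dots,r$ and $\xi\in(2\pi/L)\Z^d\setminus\{0\}$, and $\omega^{(l)}(\xi)$ are the non-zero singular values of $A_{t_0}^{1/2}D(\xi)B_{t_0}^{1/2}$. Each $\omega^{(l)}$ is Lipschitz, homogeneous of degree one and $\asymp|\xi|$. We claim that
\begin{equation}\label{shell}
\#\{j:|\omega_j-\omega|\leqslant\delta\}\ll L^d\,\delta\,(\omega+\delta)^{d-1},\qquad\delta\geqslant1/L.
\end{equation}
Indeed, the cubes of side $2\pi/L$ centred at the relevant points $\xi$ lie in the shell $\{|\omega^{(l)}-\omega|\leqslant C\delta\}$. By homogeneity this shell has volume $O\big(\delta(\omega+\delta)^{d-1}\big)$.

Let the $y_j$ be independent and uniformly distributed on $[1,1+1/L]$, and let $p_j$ be the density of $y_j\omega_j$. If $p_j(\omega)\neq0$, then
\[
p_j(\omega)=L/\omega_j\leqslant2L/\omega,\qquad|\omega_j-\omega|\leqslant\omega/L,\qquad\omega\geqslant\omega_1\gg1/L.
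\]
We apply \eqref{shell} with $\delta=(1+\omega)/L\ll\omega$. Since $d\geqslant2$, we obtain
\[
\sum_jp_j(\omega)\ll L^d(1+\omega)\,\omega^{d-2}\leqslant L^d(1+\omega)^{d-1}.
\]
In the variable $z=4d\log(1+\omega)$ we have $(1+\omega)^{d-1}d\omega=(4d)^{-1}e^{z/4}dz$. The roots of $P(t_0,\cdot)$ are $4d\log(1+y_j\omega_j)$. By independence, the mean value of $\Phi(t_0)$ is therefore
\[
\ll L^{2d}\int_0^\infty\!\!\int_0^\infty e^{-z}k(z-z')\,e^{(z+z')/4}\,dz'\,dz\leqslant L^{2d}\int_0^\infty e^{-z/2}dz\int_\R k(x)\,e^{|x|/4}dx.
\]
Both integrals converge, so some choice of the $y_j$ gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}

We deduce the theorem from the following deterministic statement.

\begin{thm}\label{deterministic}
Let $L$ run through a sequence of real numbers tending to infinity. Suppose that on each $\T_L$ we are given an admissible family, with the same $I$ and $\varkappa$. Suppose also that for every $t\in I$ the measures $\nu_t^L$ converge to a measure $\nu_t$. Then \eqref{energy} holds for these $\nu_t$ with $\Omega=1$.
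\end{thm}

\begin{proof}
Fix a large $L$, and let $P$ and $\Phi=\Phi_L$ be given by Lemma~\ref{model}. For any $t_1\in I$ the polynomial $P(t_1+\varrho t,z)$ satisfies the hypotheses of Lemma~\ref{roots}. Hence
\begin{equation}\label{local}
\int\Phi_L\,d\mu\ll[\mu]\,\Phi_L(t_1)
\end{equation}
whenever $\mu$ is supported within distance $\varrho/40$ of $t_1$.

Divide $I$ into $O(1)$ equal intervals $J$ of length at most $\varrho/80$. We claim that each of them contains a point $t_J$ with $\Phi_L(t_J)\ll L^{2d}$. For the interval containing $t_0$ this is Lemma~\ref{model}(iii). If $t_J$ has been found and $J'$ is adjacent to $J$, then we apply \eqref{local} with $t_1=t_J$ to the normalised Lebesgue measure on $J'$. This produces $t_{J'}$. There are $O(1)$ steps, so the claim follows.

Applying \eqref{local} to the restrictions of a given measure $\mu$ to the intervals $J$, we get
\begin{equation}\label{global}
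\int_IL^{-2d}\,\Phi_L\,d\mu\ll[\mu].
\end{equation}

Fix $t\in I$. By Lemma~\ref{model}(ii) and \eqref{weyl}, the measures $L^{-d}\sum_j\delta_{\widetilde\omega_j(t)}$ also converge to $\nu_t$. If $\omega,\omega'\in(0,1)$ correspond to $z,z'$, then $e^{-z}\geqslant2^{-4d}$ and $|z-z'|\leqslant4d|\omega-\omega'|$. Consequently
\[
\log\frac1{|\omega-\omega'|}\ll e^{-z}k(z-z').
\]

Let $F\in C_c\big((0,1)^2\big)$ satisfy $0\leqslant F(\omega,\omega')\leqslant\log(1/|\omega-\omega'|)$. In the sum $\sum_{i,j}F(\widetilde\omega_i,\widetilde\omega_j)$ there are only $O(L^d)$ non-zero diagonal terms, and $F$ is bounded. So
\[
\iint F\,d\nu_t\,d\nu_t=\lim_{L\to\infty}L^{-2d}\sum_{i\neq j}F\big(\widetilde\omega_i(t),\widetilde\omega_j(t)\big)\ll\liminf_{L\to\infty}L^{-2d}\,\Phi_L(t).
\]
Taking the supremum over $F$, we obtain the same bound for $\CE_1(t)$. Fatou's lemma and \eqref{global} finish the proof.
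\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Fix a sample as in Corollary~\ref{speed}(ii), and consider the fields $A_t(x/\Omega)$, $B_t(x/\Omega)$ on $\T_{\Omega L}$. They form an admissible family with the same $\varkappa$, and their frequencies are $\omega_j(t)/\Omega$. The limiting measure is the image of $\Omega^{-d}\nu_t$ under $\omega\mapsto\omega/\Omega$. Its energy $\CE_1$ equals $\CE_\Omega(t)$. Now apply Theorem~\ref{deterministic}.

(ii) Take a finite set $T\subset I$ and a finite set $W\subset(0,\Omega)$. For small $\varepsilon>0$ choose intervals $J_t\subset I$ of length $\varepsilon$ with $t\in J_t$, $t\in T$. Let $\mu_\varepsilon$ be the sum of the normalised Lebesgue measures on these intervals. Their mutual distances stay bounded below as $\varepsilon\to0$, so any point of $\C$ is close to at most one of them. Hence
\[
[\mu_\varepsilon]\leqslant\log(1/\varepsilon)+C_T,
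\]
with $C_T$ independent of $\varepsilon$.

For small $\varepsilon$ the intervals $[e^{-K\varepsilon}\omega,e^{K\varepsilon}\omega]$, $\omega\in W$, are disjoint, lie in $(0,\Omega)$, and have length at most $3K\varepsilon\Omega$. By Corollary~\ref{speed}(i),
\[
\CE_\Omega(s)\geqslant\Omega^{-2d}\log\frac1{3K\varepsilon}\sum_{\omega\in W}\nu_t(\{\omega\})^2,\qquad s\in J_t.
\]
We substitute this into \eqref{energy} with $\mu=\mu_\varepsilon$, divide by $\log(1/\varepsilon)$, and let $\varepsilon\to0$. The result is
\[
\sum_{t\in T}\sum_{\omega\in W}\nu_t(\{\omega\})^2\ll\Omega^{2d}.
\]
Since $T$ and $W$ are arbitrary, (ii) follows.

(iii) By Corollary~\ref{speed}(ii), $\CE_\Omega$ is lower semicontinuous, so the set $\{t:\CE_\Omega(t)=\infty\}$ is Borel. By (i) and Proposition~\ref{potential}(iii) it has zero capacity, and so does the union of these sets over integer $\Omega$. Let $t$ lie outside this union and let $\Omega$ be an integer. For every interval $J\subset(0,\Omega)$ of length $\varepsilon$,
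\[
\nu_t(J)^2\log\frac\Omega\varepsilon\leqslant\iint_{\substack{\omega,\omega'\in(0,\Omega)\\|\omega-\omega'|\leqslant\varepsilon}}\log\frac\Omega{|\omega-\omega'|}\,d\nu_t(\omega)\,d\nu_t(\omega').
\]
The right-hand side does not depend on $J$. It tends to zero with $\varepsilon$, because $\CE_\Omega(t)<\infty$. This proves \eqref{intro2}.
\end{proof}

\section{Generic and exceptional media}

\begin{proof}[Proof of Corollary~\ref{generic}]
(i) Given a medium $(A,B)$, apply Theorem~\ref{main}(ii) to the family $(1-t)(A,B)+t(\mathbf I,\mathbf I)$, $t\in[0,1]$. It shows that media with continuous IDS accumulate at $(A,B)$.

It remains to check that for each $n$ the media with a jump of size at least $1/n$ somewhere in $[1/n,n]$ form a closed set. Suppose that a sequence of such media converges to a medium with density of states $\nu$. We may assume that the positions of the jumps converge to some $\omega$. By Corollary~\ref{speed}(i), every neighbourhood of $\omega$ has $\nu$-measure at least $1/n$. Hence $\nu(\{\omega\})\geqslant1/n$.

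(ii) Suppose that $\omega^2>0$ is an eigenvalue of a periodic operator. Its eigenprojection is non-zero and commutes with the lattice translations. So $\nu(\{\omega\})>0$ by \eqref{nu}, and Theorem~\ref{main}(ii) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
The construction is a random version of an example in \cite[Appendix A.1]{FH}. Take $F$, $\lambda$ and $u$ from Proposition~\ref{filonov}. After a dilation, a translation and multiplication of $F$ by a constant, we may assume that $F\geqslant\mathbf I$ and that $u$ is supported in $(0,1)^3$. Put $\omega_*:=\sqrt\lambda$.

Give the cubes $n+[0,1)^3$ independent random labels, the label $j$ having probability $2^{-j}$. Let $B_t=1$, and on a cube with label $j$ let
\[
A_t(x):=\mathbf I+t\,t_j^{-1}\big(F(x-n)-\mathbf I\big).
\]
This family is admissible on $[0,2]$, with $t_0=0$. If the cube at the origin has label $j$, then $H_{t_j}u=\lambda u$. Hence $\nu_{t_j}(\{\omega_*\})\geqslant2^{-j}$.

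Now let $\{t_j\}$ be dense, and let $\psi$ be a modulus of continuity. Choose $\varepsilon_j\to0$ with $\psi(\varepsilon_j)\leqslant2^{-j}/j$. By Corollary~\ref{speed}(i), each $t_j$ has an open neighbourhood $V_j$ such that
\[
N_t(\omega_*+\varepsilon_j/2)-N_t(\omega_*-\varepsilon_j/2)\geqslant2^{-j}\geqslant j\,\psi(\varepsilon_j),\qquad t\in V_j.
\]
The points of $[1,2]$ which lie in infinitely many $V_j$ form a dense $G_\delta$ set. For such $t$, no multiple of $\psi$ is a modulus of continuity of $N_t$ near $\omega_*$.
\end{proof}

\end{document}
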